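\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\real}{\mathbb R}
\newcommand{\ent}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\M}{\mathbb M}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of dissemination for strong-majority\\ bootstrap percolation on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $r$-majority bootstrap percolation, the vertices of a graph start out active independently with probability $p$, and a vertex is activated once its active neighbours outnumber its inactive ones by at least $r$. Mitsche, P\'erez-Gim\'enez and Pra{\l}at proved that, even for very small $p$, this process activates with high probability every vertex of a suitable toroidal lattice with $r$ random perfect matchings added. We give a short, elementary proof of their theorem, for the same graphs and the whole range of parameters. It consists of a nearest-point argument, a contour argument and first-moment counting.
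\end{abstract}

\section{Introduction}

Let $G$ be a graph in which some vertices are declared \emph{active}. In \emph{bootstrap percolation} with threshold $j$, any vertex with $j$ or more active neighbours is activated, and this is repeated until nothing changes. The process \emph{disseminates} if no inactive vertex is left. Usually each vertex is placed in the initial active set independently with probability $p$, and one asks how large $p$ must be for dissemination to occur asymptotically almost surely (a.a.s.), that is, with probability tending to $1$ along a sequence of graphs.

The model goes back to Chalupa, Leath and Reich~\cite{CLR}. Sharp thresholds on grids were found by Holroyd~\cite{Holroyd} in two dimensions, and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in every fixed dimension. Balogh and Pittel~\cite{BP} determined the critical probabilities for random regular graphs.

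\paragraph{Strong-majority model.}
In the \emph{$r$-majority process} $\M_r(G;p)$, the initial set is random as above, and a vertex $v$ needs $(\deg(v)+r)/2$ active neighbours to be activated. The case $r=0$ has been studied on hypercubes and high-dimensional tori; see Balogh, Bollob\'as and Morris~\cite{BBM} and Koval and Peres~\cite{KP}. For $r=1$, Rapaport, Suchan, Todinca and Verstra\"ete~\cite{RSTV} conjectured that no sequence of $d$-regular graphs has a smaller critical probability than the random one. They also asked whether any sequence of graphs has critical probability $0$. Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP} refuted the conjecture and answered the question positively. Both results follow from their main theorem, which concerns the following graphs.

\paragraph{The sequence of regular graphs.}
Let $n$ be even and $V=\ent_n^2$. In the lattice $\sL=\sL(n,k)$, the neighbours of $v\in V$ are the $4k+2$ vertices
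\[
v\pm w_j,\qquad\text{where } w_j=(j,1) \text{ and } -k\le j\le k.
\]
An $r$-tuple $(\sM_1,\ldots,\sM_r)$ of perfect matchings of $V$ is \emph{admissible} if the matchings share no edge with each other or with $\sL$. The $(4k+r+2)$-regular graph $\sL^*(n,k,r)$ is the union of $\sL$ and a uniformly random admissible $r$-tuple, chosen independently of the initial active set. We call the edges of the $\sM_i$ \emph{matching edges}.

\paragraph{Notation and results.}
Logarithms are natural, and asymptotics refer to $n\to\infty$ through even values. Our purpose is to give a simpler proof of the main theorem of~\cite{MPP}.

\begin{thm}[Mitsche, P\'erez-Gim\'enez and Pra{\l}at]\label{thm:main}
There is a constant $p_0>0$ with the following property. Suppose that $p=p(n)$, $k=k(n)\in\nat$ and $r=r(n)\in\nat$ satisfy, for all large even $n$,
\begin{equation}\label{eq:hyp}
200\frac{(\log\log n)^{2/3}}{(\log n)^{1/3}}\le p\le p_0,\qquad
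\frac{1000}{p}\log(1/p)\le k\le\frac{p^2\log n}{3000\log(1/p)},\qquad
1\le r\le\frac{pk}{20}.
\end{equation}
Then $\M_r(\sL^*(n,k,r);p)$ disseminates a.a.s.
\end{thm}

The proof also shows that the probability of failure is at most $n^{-2}$ for large $n$.

From now on we assume~\eqref{eq:hyp}, with $p_0$ small and $n$ large. Then $k$ exceeds any given constant, and
\begin{equation}\label{eq:par}
r\le k\le\log n\qquad\text{and}\qquad pk\ge800\log k\ge1000.
\end{equation}
To see the bound on $pk$, put $k_0=(1000/p)\log(1/p)$. For small $p$ we have $\log k_0\le\frac54\log(1/p)$, and so $pk/\log k\ge pk_0/\log k_0\ge800$.

We write $A$ for the initial active set and $U$ for the final inactive set, so $A\cap U=\emptyset$. Activation in $\sL^*(n,k,r)$ requires $2k+r+1$ active neighbours. Hence
\begin{equation}\label{eq:core}
\text{each vertex of $U$ has at most $2k+r$ neighbours outside $U$, and at least $2k+2$ in $U$.}
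\end{equation}

\paragraph{Relation to earlier arguments.}
We keep three ideas from~\cite{MPP}: a rare, fully active seed spreads wherever $A$ has typical density; the extreme points of a surviving island must be held by matching edges; and switchings bound the probability of such edges. The original proof, which is the only other one we know, grows an explicit family of shapes row by row and passes to a dependent percolation on cells. It then applies theorems of Liggett, Schonmann and Stacey~\cite{LSS} and of Deuschel and Pisztora~\cite{DP}, controls the distribution of island diameters by second moments, and takes a union bound over all collections of islands.

Two changes make these steps unnecessary. First, we inspect only the point of $U$ nearest to a given vertex, in a stretched Euclidean norm. This shows directly that the contours around $U$ run close to rare \emph{independent} defects. Second, we count only a single path of islands with two additional edges, and we average over the defects and the matchings together. The count is a geometric series, and needs no prior information on the distribution of island sizes.

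The devices we use are known in other settings. Falgas-Ravry and Sarkar~\cite{FS} show that large active discs spread in random geometric graphs. The contour argument is that of Peierls~\cite{Peierls}, and switchings go back at least to McKay~\cite{McKay}. Counting paths with two additional edges is the usual way to exclude complex components in subcritical random graphs~\cite[Chapter~5]{JLR}; we borrow the name \emph{bicycle} from Chv\'atal and Reed~\cite{CR}. The only probabilistic result we quote is the Chernoff bound $\pr(Z\le\mu/2)\le e^{-\mu/8}$ for a binomial variable $Z$ with mean $\mu$~\cite[Theorem~4.5]{MU}.

\paragraph{Organization of the paper.}
Section~\ref{sec:growth} shows that a large ball free of $U$ can touch $U$ only near a defect. Section~\ref{sec:perco} deduces that each component of $U$ lies close to a single cluster of defects. Section~\ref{sec:match} brings in the matchings and proves Theorem~\ref{thm:main}.

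\section{Deterministic growth}\label{sec:growth}

All distances on the torus $\real^2/n\ent^2\supseteq V$ are measured with the norm
\[
\|(x,y)\|=\sqrt{x^2+k^2y^2}.
\]
Note that $\|w_j\|^2\le2k^2$ for $|j|\le k$. For $c\in V$, let $B(c,\rho)$ be the set of vertices at distance at most $\rho$ from $c$. Then
\begin{equation}\label{eq:ball}
|B(c,\rho)|\le(2\rho+1)(2\rho/k+1)\le5\rho^2/k\qquad\text{for }\rho\ge10k.
\end{equation}
We fix the radius $R=30k/p$. By~\eqref{eq:par}, $R+4k\le k^2/2$.

Cut each row of $V$, once and for all, into intervals of $\lfloor k/2\rfloor-1$ or $\lfloor k/2\rfloor$ vertices, called \emph{blocks}. This is possible since $n\ge k^2$. Every block has at least $2k/5$ vertices, and any $k$ consecutive vertices of a row include a whole block. If a block has fewer than $pk/5$ vertices in $A$, we call its leftmost vertex a \emph{defect}. Let $D$ be the set of defects. It depends only on $A$.

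\begin{lem}\label{lem:nearest}
Let $c\in V$, and let $v$ be a vertex of $U$ nearest to $c$. If $\dist(c,v)>R$, then there is a defect within distance $2k$ of $v$.
\end{lem}

\begin{proof}
Write $v=c+z$, where $z=(x,y)\in\ent^2$ and $\|z\|=\dist(c,v)$. The four choices of signs are treated alike, so assume $x,y\ge0$. For $|j|\le k$,
\[
\|z\pm w_j\|^2=\|z\|^2\pm2(xj+k^2y)+\|w_j\|^2 .
\]
Call $j$ \emph{tangential} if $|xj+k^2y|\le k^2$. If $j$ is not tangential, then one of the vectors $z\pm w_j$ is shorter than $z$. The corresponding neighbour of $v$ is closer to $c$ than $v$ is, so it lies outside $U$.

If some $j$ is tangential, then $ky\le x+k$. Hence $R<x+ky\le2x+k$, and so $x\ge14k/p$. The tangential indices then lie in an interval of length $2k^2/x\le pk/7$. In every case there are at most $pk/7+1$ of them, and we have found at least $2k-pk/7$ neighbours of $v$ outside $U$.

None of these is among $v+w_1,\ldots,v+w_k$, because $z+w_j$ is longer than $z$ for $j\ge1$. These $k$ consecutive vertices lie within distance $2k$ of $v$ and include a block. If the lemma fails, this block supplies at least $pk/5$ further neighbours outside $U$. The total is then at least
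\[
2k-\frac{pk}{7}+\frac{pk}{5}=2k+\frac{pk}{20}+\frac{pk}{140}>2k+r,
\]
which contradicts~\eqref{eq:core}.
\end{proof}

\section{Percolation of defects}\label{sec:perco}

By the Chernoff bound and~\eqref{eq:par}, a block yields a defect with probability at most $e^{-pk/20}\le k^{-40}$. The blocks are disjoint, so
\begin{equation}\label{eq:rare}
\pr(C\subseteq D)\le k^{-40|C|}\qquad\text{for every }C\subseteq V.
\end{equation}

Call a non-empty set $C\subseteq V$ \emph{linked} if it is connected in the graph that joins vertices at distance at most $k^2$. By~\eqref{eq:ball}, this graph has maximum degree at most $k^4$. A linked set of size $j$ is traced out by a walk of $2(j-1)$ steps around a spanning tree, starting from any of its vertices. Therefore
\begin{equation}\label{eq:animals}
\text{each vertex lies in at most $k^{8j}$ linked sets of size $j$.}
\end{equation}
Fix a root $o(C)\in C$ for every linked set $C$, and put $Q(C)=B(o(C),k^2|C|)$. By~\eqref{eq:ball},
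\begin{equation}\label{eq:Q}
|B(c,k^2j)|\le5j^2k^3\le k^{4j}\quad\text{for }j\ge1,\qquad\text{and so}\qquad |Q(C)|\le k^{4|C|}.
\end{equation}
A \emph{cluster} is a maximal linked subset of $D$; distinct clusters are disjoint. A vertex $c$ is a \emph{seed} if
\begin{itemize}
\item[(a)] $B(c,R)\subseteq A$, and
\item[(b)] $c\notin Q(C)$ for every linked set $C\subseteq D$ with $|C|\le\log n$.
\end{itemize}

\begin{lem}\label{lem:seed}
With probability $1-o(n^{-2})$, every cluster has size at most $\log n$ and there is a seed.
\end{lem}

\begin{proof}
A larger cluster contains a linked set of size $j=\lceil\log n\rceil$. By~\eqref{eq:rare} and~\eqref{eq:animals}, $D$ contains such a set with probability at most $n^2k^{-32j}\le n^{-30}$.

Now fix $c\in V$. By~\eqref{eq:ball} and the upper bound on $k$ in~\eqref{eq:hyp}, condition (a) has probability at least $p^{4500k/p^2}\ge n^{-3/2}$. If $|C|=j$ and $c\in Q(C)$, then $o(C)\in B(c,k^2j)$. So by~\eqref{eq:rare}--\eqref{eq:Q}, condition (b) fails with probability at most
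\[
\sum_{j\ge1}k^{4j}\,k^{8j}\,k^{-40j}\le\frac12.
\]
Conditioning on (a) amounts to adding $B(c,R)$ to $A$, which can only remove defects. Hence $c$ is a seed with probability at least $n^{-3/2}/2$.

As $k\le\log n$, this event is determined by $A\cap B(c,3\log^3n)$. The torus contains at least $n^{7/4}$ disjoint balls of this radius. By independence, the probability that none of their centres is a seed is at most $\exp(-n^{1/4}/2)$.
\end{proof}

An \emph{island} is the vertex set of a component of the subgraph of $\sL$ induced by $U$. The next statement is deterministic, and holds for every choice of the matchings.

\begin{prop}\label{prop:cover}
If every cluster has size at most $\log n$ and there is a seed, then each island is contained in $Q(C)$ for some cluster $C$.
\end{prop}

\begin{proof}
Assume $U\ne\emptyset$, and let $W=\{c\in V:\dist(c,U)\le R\}$. Tile the torus with unit squares centred at the vertices. For $Y\subseteq V$, let $\partial Y$ be the set of unit segments that separate a square of $Y$ from a square of $V\setminus Y$. Each corner of the tiling meets an even number of segments of $\partial W$, so $\partial W$ splits into edge-disjoint cycles $\gamma_1,\ldots,\gamma_q$.

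Consider a segment of $\partial W$, and let $c\notin W$ be the centre of the square on its outer side. Then $R<\dist(c,U)\le R+k$. By Lemma~\ref{lem:nearest}, some defect is within distance $R+3k$ of $c$, and hence within distance $R+4k\le k^2/2$ of every point of the segment. Choose such a defect for each segment.

The defects chosen for consecutive segments of $\gamma_i$ are at distance at most $k^2$, so all those chosen for $\gamma_i$ belong to one cluster $C_i$. It follows that $\gamma_i$ lies in the ellipse of points within distance $k^2|C_i|\le\log^3n$ of $o(C_i)$. This ellipse does not wrap around the torus. Thus $\gamma_i$ encloses a set of vertices $I_i\subseteq Q(C_i)$, and $\partial I_i=\gamma_i$.

The operator $\partial$ respects symmetric differences, so $W\triangle I_1\triangle\cdots\triangle I_q$ has empty boundary and equals $\emptyset$ or $V$. A seed lies outside $W$ by (a), and outside every $I_i$ by (b). The symmetric difference is therefore empty, and
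\[
U\subseteq W\subseteq I_1\cup\cdots\cup I_q.
\]

Given an island $X$, pick $i$ such that $I_i$ meets $X$. If $u,u'\in X$ are adjacent in $\sL$, then a shortest path of horizontal and vertical unit steps from $u$ to $u'$ stays in $B(u,2k)\subseteq W$. It cannot cross $\partial I_i\subseteq\partial W$, so $u\in I_i$ if and only if $u'\in I_i$. Since $X$ is connected, $X\subseteq I_i\subseteq Q(C_i)$.
\end{proof}

\section{The random matchings}\label{sec:match}

We first bound the probability that prescribed pairs are matched.

\begin{lem}\label{lem:switch}
Let $e_1,\ldots,e_m$ be distinct pairs of vertices, where $m\le n^2/8$. The probability that all of them are matching edges is at most $(2r/n^2)^m$.
\end{lem}

\begin{proof}
Fix $i_1,\ldots,i_m\in\{1,\ldots,r\}$. For $0\le\ell\le m$, let $\Omega_\ell$ be the set of admissible tuples with $e_h\in\sM_{i_h}$ for all $h\le\ell$. It suffices to show that $|\Omega_\ell|\le2|\Omega_{\ell-1}|/n^2$ for $\ell\ge1$, and then to sum over the $r^m$ choices of indices.

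Write $e_\ell=uv$ and take a tuple in $\Omega_\ell$. Choose an ordered pair $(u',v')$ such that $u'v'\in\sM_{i_\ell}\setminus\{e_1,\ldots,e_\ell\}$ and neither $uu'$ nor $vv'$ is a lattice edge or a matching edge. There are at least $n^2-2m-2(4k+r+2)\ge n^2/2$ choices. Replacing $uv,u'v'$ by $uu',vv'$ in $\sM_{i_\ell}$ gives a tuple in $\Omega_{\ell-1}$. This tuple determines $u'$ and $v'$, as the new partners of $u$ and $v$, and so it determines the original tuple. Hence $|\Omega_\ell|\,n^2/2\le|\Omega_{\ell-1}|$.
\end{proof}

The next lemma is a version of the observation on extreme points in~\cite[Section~4]{MPP}.

\begin{lem}\label{lem:corners}
If an island $X$ lies in a ball of radius $\log^3n$, then at least three vertices of $X$ are joined to $U$ by matching edges.
\end{lem}

\begin{proof}
We may view $X$ and its neighbours in $\sL$ as points of the plane. By~\eqref{eq:core}, each $v\in X$ has at least $2k+2-r\ge3$ lattice neighbours in $X$, whereas a line through $v$ contains at most two lattice neighbours of $v$. So $X$ is not collinear, and its convex hull has at least three corners.

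A corner $v$ is not the midpoint of two points of $X$. Thus, for each $j$, at most one of $v\pm w_j$ is in $X$, and $v$ has at most $2k+1$ lattice neighbours in $U$. By~\eqref{eq:core}, it has another neighbour in $U$, which must be joined to it by a matching edge.
\end{proof}

A \emph{bicycle} of length $s\ge1$ consists of pairwise disjoint linked sets $C_1,\ldots,C_s\subseteq D$ and distinct matching edges $e_1,\ldots,e_{s+1}$ such that
\begin{itemize}
\item $e_i$ joins a vertex of $Q(C_i)$ to a vertex of $Q(C_{i+1})$ for $1\le i<s$, and
\item $e_s$ and $e_{s+1}$ have both ends in $Q(C_1)\cup\cdots\cup Q(C_s)$.
\end{itemize}
The balls $Q(C_i)$ are allowed to overlap.

\begin{lem}\label{lem:bicycle}
The probability that there is a bicycle is at most $n^{-2}/2$.
\end{lem}

\begin{proof}
There are at most $5n^2/(2k)$ blocks, so only lengths with $s+1\le n^2/8$ can occur. Fix disjoint linked sets $C_1,\ldots,C_s\subseteq V$, and put $q_i=|Q(C_i)|\ge2$. Since $\sum_iq_i\le\prod_iq_i$, the number of choices for the pairs $e_1,\ldots,e_{s+1}$ is at most
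\[
\Big(\prod_{i<s}q_iq_{i+1}\Big)\Big(\sum_{i\le s}q_i\Big)^4\le\prod_{i\le s}q_i^6\le\prod_{i\le s}k^{24|C_i|},
\]
where the last step uses~\eqref{eq:Q}. The matchings are independent of $D$. So by~\eqref{eq:rare} and Lemma~\ref{lem:switch}, each choice gives a bicycle with probability at most $(2r/n^2)^{s+1}\prod_ik^{-40|C_i|}$. By~\eqref{eq:animals},
\[
\sum_{C\text{ linked}}k^{-16|C|}\le n^2\sum_{j\ge1}k^{-8j}\le2n^2k^{-8}.
\]
As $r\le k$, the expected number of bicycles is therefore at most
\[
\sum_{s\ge1}\Big(\frac{2r}{n^2}\Big)^{s+1}\big(2n^2k^{-8}\big)^s
=\frac{2r}{n^2}\sum_{s\ge1}\big(4rk^{-8}\big)^s
\le\frac{16r^2}{k^8n^2}\le\frac1{2n^2}.\qedhere
\]
\end{proof}

It remains to find a bicycle whenever some vertex stays inactive.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:seed} and~\ref{lem:bicycle}, with probability at least $1-n^{-2}$ every cluster has size at most $\log n$, there is a seed, and there is no bicycle. Assume that all this holds, and suppose that $U\ne\emptyset$.

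Using Proposition~\ref{prop:cover}, assign to each island $X$ one cluster $C$ with $X\subseteq Q(C)$. Define a multigraph $H$ on the clusters that are used. Each matching edge with both ends in $U$ gives one edge of $H$, possibly a loop, which joins the clusters assigned to the islands of its ends. Each $Q(C)$ has radius at most $\log^3n$. So by Lemma~\ref{lem:corners}, $H$ has minimum degree at least $3$, with loops counted twice.

Let $C_1,\ldots,C_s$ be a longest path in $H$, with edges $e_1,\ldots,e_{s-1}$. By maximality, every edge at $C_1$ or $C_s$ has both ends on the path. Edges other than $e_1,\ldots,e_{s-1}$ have at least three ends in $\{C_1,C_s\}$: at least three at $C_1$ if $s=1$, and at least two at each of $C_1$ and $C_s$ otherwise. Hence there are two distinct such edges $e_s$ and $e_{s+1}$. The clusters $C_1,\ldots,C_s$ and the matching edges $e_1,\ldots,e_{s+1}$ form a bicycle, a contradiction. Thus $U=\emptyset$, and the process disseminates.
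\end{proof}

\end{document}
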